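\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AF}{\mathbb{AF}_p}
\newcommand{\Sinf}{\Sigma^{\infty}}
\newcommand{\Sinfp}{\Sigma^{\infty}_{+}}
\newcommand{\Sinfpp}{\hat{\Sigma}^{\infty}_{+}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The formula for $p$-completion by way of fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reeh, Schlank, and Stapleton expressed the $p$-completion of a stable map between
classifying spaces of finite groups in terms of bisets. We give a short proof of
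their formula from one count of fixed points and the degree of the transfer. The
proof also shows that $p$-completion divides each mark of a biset by an explicit
integer prime to $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Let $G$ and $H$ be finite groups with Sylow $p$-subgroups $S$ and
$T$, and let $\cF_G$ and $\cF_H$ be their fusion systems on these subgroups.
Writing $\Sinfpp$ for $(\Sinfp -)^\wedge_p$, the inclusion of $S$ in $G$ induces
an equivalence
\[
a_G\colon \Sinfpp B\cF_G \longrightarrow \Sinfpp BG
\]
from the summand of $\Sinfpp BS$ associated to $\cF_G$. By the Segal conjecture,
the maps $\Sinfpp B\cF_G\to\Sinfpp B\cF_H$ are classified by the module
$\AF(\cF_G,\cF_H)$ of stable virtual $(S,T)$-bisets with coefficients in $\Z_p$.
An element $X$ of the Burnside module $A(G,H)$ gives a map
$\Sinfp BG\to\Sinfp BH$. Completing this map and transporting it along $a_G$ and
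$a_H$ therefore gives an element $\widehat X\in\AF(\cF_G,\cF_H)$. Reeh, Schlank,
and Stapleton \cite[Theorem 1.1]{RSS} computed it in terms of the restriction
${}_SX_T$.

\begin{theorem}[Theorem \ref{main}]\label{intro}
The biset ${}_TH_T$ is a unit in $\AF(\cF_H,\cF_H)$, and for every $X\in A(G,H)$,
\[
\widehat X={}_SX_T\times_T({}_TH_T)^{-1}.
\]
\end{theorem}

The only earlier proof we know is that of \cite{RSS}; the later paper \cite{RSS2}
quotes the result from there. That proof has three main inputs. The first is
Ragnarsson's theory of the characteristic idempotent \cite{Rag}. The second is
that $a_G$ is an equivalence, which is deduced from the stable elements theorem
\cite[XII.10.1]{CE} and from \cite[Proposition 5.5]{BLO}. The third is that
${}_TH_T$ is a unit, which is deduced from Reeh's ring isomorphism
\cite[Theorem D]{Reeh} and from the locality of the completed Burnside ring of
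$\cF_H$, obtained using \cite{MM}.

We replace all three by one observation: composing a stable biset with ${}_SG_S$
multiplies each of its marks by a number $|(G/S)^P|$, and these numbers are prime
to $p$. Consequently ${}_SG_S$ satisfies, on stable bisets, an explicit polynomial
equation with constant term $1$. The characteristic idempotent and the inverse of
${}_SG_S$ can be read off from this equation, and the equivalence $a_G$ follows
from the usual transfer argument. The Segal conjecture is needed only to regard a
map of spectra as an element $\widehat X$, that is, to state the theorem. Along
the way we obtain a finite formula for $\widehat X$ over $\Z_{(p)}$ and a formula
for its marks (Corollary \ref{explicit}). We have not found these in the
literature.

The ingredients have a history. Composing inclusion and transfer in both orders
is the method of \cite[XII.10]{CE}, and the expression for $a_G^{-1}$ below is the
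one in \cite[Lemma 3.7]{RSS}. The role of ${}_SG_S$ was isolated by Linckelmann
and Webb (see \cite[Section 5]{BLO}), and Ragnarsson obtained the characteristic
idempotent as a $p$-adic limit of powers of such a biset. Its marks were computed
in \cite{BD} and \cite{Reeh}. Closest to our count is the fact that ${}_SG_S$ acts
on stable $S$-sets as multiplication by $G/S$. This appears in the proof of
\cite[Proposition 3.4]{RSS}, a result not used there for the main theorem, and
division by $G/S$ appears in \cite[Proposition 4.12]{Reeh}. Our contribution is to
make the count for bisets and to derive the whole theorem from it.

\subsection*{Outline}
Section \ref{prelim} fixes notation and states the standard facts that we use.
Section \ref{formula} contains the fixed point count, the proof of Theorem
\ref{intro}, and the explicit formulas.

\section{Preliminaries}\label{prelim}

\subsection{Burnside modules}
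For finite groups $G$ and $H$, let $A(G,H)$ be the Grothendieck group of finite
$(G,H)$-bisets on which $H$ acts freely, and put $A_p(G,H)=\Z_p\otimes A(G,H)$. It
has a basis of transitive bisets $[P,\varphi]=G\times_{P,\varphi}H$, where
$P\leq G$ and $\varphi\colon P\to H$. We abbreviate $X\times_HY$ to $XY$. For
example, the restriction of $X\in A_p(G,H)$ to $S\leq G$ and $T\leq H$ is
${}_SX_T=({}_SG_G)\,X\,({}_HH_T)$.

Let $G\times H$ act on a biset by $(a,b)\cdot y=ayb^{-1}$. For each
$D\leq G\times H$, counting $D$-fixed points defines a linear map
$\Phi_D\colon A_p(G,H)\to\Z_p$, the \emph{mark} at $D$. By Burnside's theorem
\cite[Chapter 1]{tD}, a virtual biset whose marks all vanish is zero. This remains
true with coefficients in $\Z_p$, by flatness.

\subsection{Burnside modules for fusion systems}
From now on $S\leq G$ and $T\leq H$ are Sylow $p$-subgroups and $K$ is any finite
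group. The fusion system $\cF_G$ consists of the maps between subgroups of $S$
given by conjugation in $G$. If $P\leq S$ and $x\in G$ satisfy $x^{-1}Px\leq S$,
and $Y$ is an $(S,K)$-biset, let ${}^x_PY$ be the $(P,K)$-biset $Y$ with $a\in P$
acting as $x^{-1}ax$. We extend this operation linearly.

\begin{definition}
An element $Y\in A_p(S,K)$ is \emph{left stable} if ${}^x_PY={}_PY$ in $A_p(P,K)$
for all such $P$ and $x$. \emph{Right stable} elements of $A_p(K,S)$ are defined
symmetrically. The submodule $\AF(\cF_G,\cF_H)\subseteq A_p(S,T)$ consists of the
elements that are left stable for $\cF_G$ and right stable for $\cF_H$.
\end{definition}

If $Y$ is left stable, then so is every product $YZ$. The restriction of a
$(G,K)$-biset $Y$ is left stable, since $y\mapsto xy$ is an isomorphism
${}^x_PY\to{}_PY$. The same holds on the right. In particular
${}_SX_T\in\AF(\cF_G,\cF_H)$ for all $X\in A(G,H)$.

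\subsection{Spectra and $p$-completion}
The biset $[P,\varphi]$ determines the map $\Sinfp BG\to\Sinfp BH$ given by the
transfer to $BP$ followed by $B\varphi$, and this defines an additive functor on
the Burnside category \cite{LMM,AGM}. The homotopy category of $p$-complete
spectra \cite{Bou} is $\Z_p$-linear and its idempotents split. Completing
therefore gives linear maps
\[
\alpha\colon A_p(G,H)\to[\Sinfpp BG,\Sinfpp BH],\qquad
\alpha(XY)=\alpha(Y)\circ\alpha(X).
\]

\begin{lemma}\label{transfer}
The self-map $\alpha(G\times_SG)$ of $\Sinfpp BG$ is an equivalence.
\end{lemma}

\begin{proof}
Before completion, this is the transfer to $BS$ followed by the map back to $BG$.
It acts on mod $p$ homology as multiplication by the index $[G:S]$, which is
invertible. Its cofiber $C$ is thus bounded below with trivial mod $p$ homology.
By the Hurewicz theorem $C/p\simeq0$, and so $C^\wedge_p\simeq0$.
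\end{proof}

\begin{theorem}[The Segal conjecture for $p$-groups \cite{Car,AGM,LMM,MM}]
\label{segal}
For finite $p$-groups $S$ and $T$, the map
$\alpha\colon A_p(S,T)\to[\Sinfpp BS,\Sinfpp BT]$ is an isomorphism.
\end{theorem}

This is often stated with an uncompleted target, identifying
$[\Sinfp BS,\Sinfp BT]$ with the elements $Y\in A_p(S,T)$ such that
$|Y|/|T|\in\Z$ \cite[Proposition 9.2]{RS}. To pass to the form above, write
$\Sinfp BS\simeq S^0\vee\Sinf BS$. Completing the target changes the group of maps
out of $S^0$ from $\Z$ to $\Z_p$. It does not change the maps out of $\Sinf BS$,
because $(\Sinf BS)[1/p]\simeq0$.

\section{The formula for the $p$-completion functor}\label{formula}

\subsection{A fixed point count for stable bisets}
Put $g={}_SG_S\in A_p(S,S)$, and put $m_P=|(G/S)^P|$ for $P\leq S$. Since $P$ is a
$p$-group, $m_P\equiv[G:S]\not\equiv0\pmod p$.

\begin{lemma}\label{count}
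Let $Y\in A_p(S,K)$ be left stable, let $D\leq S\times K$, and let $P$ be the
projection of $D$ to $S$. Then
\[
\Phi_D(gY)=m_P\,\Phi_D(Y).
\]
Likewise $\Phi_D(Yg)=m_P\,\Phi_D(Y)$ if $Y\in A_p(K,S)$ is right stable and
$D\leq K\times S$ has projection $P$ to $S$.
\end{lemma}

\begin{proof}
First let $Y$ be any $(S,K)$-biset, and consider the map
\[
gY=G\times_SY\longrightarrow G/S,\qquad [x,y]\mapsto xS.
\]
A point fixed by $D$ lies over a coset $xS$ fixed by $P$. For such a coset we have
$x^{-1}Px\leq S$, and $a[x,y]=[x,(x^{-1}ax)y]$ for $a\in P$. Thus $y\mapsto[x,y]$
identifies ${}^x_PY$ with the fiber over $xS$, and
\[
\Phi_D(gY)=\sum_{xS\in(G/S)^P}\Phi_D({}^x_PY).
\]
By linearity this holds for all $Y\in A_p(S,K)$. If $Y$ is left stable, each of
the $m_P$ terms equals $\Phi_D(Y)$.

The count does not use the freeness of any action on $Y$, so we may exchange left
and right. This gives the second statement, as $Sx\mapsto x^{-1}S$ is a bijection
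$(S\backslash G)^P\to(G/S)^P$.
\end{proof}

Let $M$ be the set of values taken by the $m_P$. Define a polynomial
$f_G\in\Z_{(p)}[u]$ and an element $\omega_G\in A_p(S,S)$ by
\begin{equation}\label{poly}
\prod_{m\in M}\Bigl(1-\frac um\Bigr)=1-u\,f_G(u),\qquad \omega_G=g\,f_G(g).
\end{equation}

\begin{proposition}\label{unit}
We have $\omega_GY=Y$ for every left stable $Y$, and $Y\omega_G=Y$ for every right
stable $Y$. The ring $\AF(\cF_G,\cF_G)$ has identity $\omega_G$, and $g$ is a unit
in it, with inverse $g^{-1}=\omega_Gf_G(g)$.
\end{proposition}

\begin{proof}
Let $Y$ be left stable. So is each $g^nY$, and hence Lemma \ref{count} can be
iterated:
\[
\Phi_D(q(g)Y)=q(m_P)\,\Phi_D(Y)\qquad\text{for all }q\in\Z_p[u].
\]
The polynomial $q=1-uf_G(u)$ vanishes at every $m_P$. So all marks of
$Y-\omega_GY$ vanish, and $\omega_GY=Y$. The right-hand statement is proved in the
same way.

The elements $\omega_G$ and $\omega_Gf_G(g)$ are polynomials in $g$ without
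constant term, so they lie in $\AF(\cF_G,\cF_G)$. By the first part, $\omega_G$ is
the identity of this ring. Finally, $\omega_Gf_G(g)$ commutes with $g$, and their
product is $\omega_G^2=\omega_G$.
\end{proof}

The identity of $\AF(\cF_G,\cF_G)$ is the \emph{characteristic idempotent} of
$\cF_G$. Remark \ref{compare} checks directly that this agrees with Ragnarsson's
definition.

\subsection{The formula for $p$-completion}
The classifying spectrum $\Sinfpp B\cF_G$ is the summand of $\Sinfpp BS$ split off
by $\alpha(\omega_G)$, that is, its mapping telescope. It comes with maps
\[
\Sinfpp B\cF_G\xrightarrow{\,t_G\,}\Sinfpp BS\xrightarrow{\,r_G\,}\Sinfpp B\cF_G,
\qquad r_G\circ t_G=1,\quad t_G\circ r_G=\alpha(\omega_G).
\]
For $Y\in\AF(\cF_G,\cF_H)$, put $\beta(Y)=r_H\circ\alpha(Y)\circ t_G$. Proposition
\ref{unit} shows that $\beta$ preserves composition and identities, and that
$\AF(\cF_G,\cF_H)=\omega_GA_p(S,T)\omega_H$. Theorem \ref{segal} thus restricts to
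an isomorphism
\[
\beta\colon\AF(\cF_G,\cF_H)\xrightarrow{\ \cong\ }[\Sinfpp B\cF_G,\Sinfpp B\cF_H].
\]
The inclusion and the transfer give maps between $\Sinfpp B\cF_G$ and
$\Sinfpp BG$ in the two directions:
\[
a_G=\alpha({}_SG_G)\circ t_G,\qquad d_G=r_G\circ\alpha({}_GG_S).
\]
The map $a_G$ is the identification used in \cite{RSS}. Once it is known to be an
equivalence, $\widehat X$ is defined by
$\beta(\widehat X)=a_H^{-1}\circ\alpha(X)\circ a_G$. We write $h={}_TH_T$, which
is a unit in $\AF(\cF_H,\cF_H)$ by Proposition \ref{unit}.

\begin{theorem}\label{main}
The maps $a_G$ and $a_H$ are equivalences, and $\widehat X={}_SX_T\,h^{-1}$ for
every $X\in A(G,H)$. Hence, if $c_G$ denotes the completion map followed by
$a_G^{-1}$, the following square commutes in the stable homotopy category:
\[
\xymatrix@C=6pc{
\Sinfp BG\ar[r]^{X}\ar[d]_{c_G}&\Sinfp BH\ar[d]^{c_H}\\
\Sinfpp B\cF_G\ar[r]^{\beta({}_SX_T\,h^{-1})}&\Sinfpp B\cF_H.}
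\]
\end{theorem}

\begin{proof}
The definitions give
\begin{equation}\label{restrict}
d_H\circ\alpha(X)\circ a_G=r_H\circ\alpha({}_SX_T)\circ t_G=\beta({}_SX_T).
\end{equation}
Taking $G=H$ and $X$ the identity biset, we find that $d_H\circ a_H=\beta(h)$,
which is an equivalence. In the other order, since ${}_TH_H$ is left stable,
\[
a_H\circ d_H=\alpha\bigl(({}_HH_T)\,\omega_H\,({}_TH_H)\bigr)=\alpha(H\times_TH),
\]
which is an equivalence by Lemma \ref{transfer}. So $a_H$ has both a left and a
right inverse. It is therefore an equivalence, with
$a_H^{-1}=\beta(h^{-1})\circ d_H$, and the same applies to $a_G$. Now
\eqref{restrict} gives
\[
a_H^{-1}\circ\alpha(X)\circ a_G=\beta(h^{-1})\circ\beta({}_SX_T)
=\beta({}_SX_T\,h^{-1}).
\]
This is the formula. The square commutes because the completion map is natural.
\end{proof}

\begin{remark}
The proof applies to an arbitrary map $F\colon\Sinfpp BG\to\Sinfpp BH$. By Theorem
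\ref{segal} there is a unique ${}_SF_T\in A_p(S,T)$ with
$\alpha({}_SF_T)=\alpha({}_HH_T)\circ F\circ\alpha({}_SG_G)$. It is unchanged by
$\omega_G$ on the left and $\omega_H$ on the right, so it is stable. As
$d_H\circ F\circ a_G=\beta({}_SF_T)$, we get $\widehat F={}_SF_T\,h^{-1}$. In
particular the formula holds for every stable map $\Sinfp BG\to\Sinfp BH$, as in
\cite[Remark 3.9]{RSS}.
\end{remark}

In \cite[Proposition 3.10]{RSS} the inverse $h^{-1}$ is expressed as an infinite
series and as a $p$-adic limit. The proof above gives finite expressions.

\begin{corollary}\label{explicit}
For $X\in A(G,H)$ we have $\widehat X={}_SX_T\,f_H(h)$, with $f_H$ as in
\eqref{poly}. In particular $\widehat X$ has coefficients in $\Z_{(p)}$. If
$D\leq S\times T$ has projection $Q$ to $T$, then
\[
\Phi_D(\widehat X)=\frac{\Phi_D(X)}{|(H/T)^Q|}.
\]
\end{corollary}

\begin{proof}
The first formula follows from $h^{-1}=\omega_Hf_H(h)$ and
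${}_SX_T\,\omega_H={}_SX_T$. For the second, apply Lemma \ref{count} to
$\widehat Xh={}_SX_T$.
\end{proof}

\begin{example}
If $T$ is normal in $H$, then $f_H$ is the constant $1/[H:T]$ and
$\widehat X={}_SX_T/[H:T]$. For $H=\Sigma_3$ and $p=2$, the fixed point counts of
$H/T$ are $3$ and $1$, so $f_H(u)=(4-u)/3$. Here $h=1+n$, where $n$ is the free
biset $T\times T$ and $n^2=2n$. We find $\omega_H=1$ and
$\widehat X={}_SX_T\,(1-n/3)$.
\end{example}

\begin{remark}\label{compare}
In \cite[Definition 4.3]{Rag}, a characteristic idempotent for $\cF_G$ is an
idempotent $\omega=\sum_ic_i[P_i,\varphi_i]\in A_p(S,S)$ that is stable on both
sides, has every $\varphi_i$ in $\cF_G$, and satisfies $\sum_ic_i|S/P_i|=1$. Any
such $\omega$ equals $\omega_G$. Indeed, for left stable $Y$ we have
$[P_i,\varphi_i]Y=S\times_{P_i}Y=S/P_i\times Y$. So, with $D$ and $P$ as in Lemma
\ref{count}, composing with $\omega$ multiplies $\Phi_D(Y)$ by
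$\sum_ic_i|(S/P_i)^P|\equiv1\pmod p$. Hence $\omega Y=0$ forces $Y=0$. This
applies to $Y=\omega-\omega_G$, because $\omega^2=\omega=\omega\omega_G$.
\end{remark}

\begin{thebibliography}{LMM82}

\bibitem[AGM85]{AGM} J.~F. Adams, J.~H. Gunawardena, and H.~Miller,
\emph{The Segal conjecture for elementary abelian $p$-groups},
Topology \textbf{24} (1985), 435--460.

\bibitem[BD12]{BD} R.~Boltje and S.~Danz,
\emph{A ghost ring for the left-free double Burnside ring and an application to
fusion systems}, Adv. Math. \textbf{229} (2012), 1688--1733.

\bibitem[Bou79]{Bou} A.~K. Bousfield,
\emph{The localization of spectra with respect to homology},
Topology \textbf{18} (1979), 257--281.

\bibitem[BLO03]{BLO} C.~Broto, R.~Levi, and B.~Oliver,
\emph{The homotopy theory of fusion systems},
J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem[Car84]{Car} G.~Carlsson,
\emph{Equivariant stable homotopy and Segal's Burnside ring conjecture},
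Ann. of Math. \textbf{120} (1984), 189--224.

\bibitem[CE56]{CE} H.~Cartan and S.~Eilenberg,
\emph{Homological algebra}, Princeton University Press, 1956.

\bibitem[tD79]{tD} T.~tom Dieck,
\emph{Transformation groups and representation theory},
Lecture Notes in Math. 766, Springer, 1979.

\bibitem[LMM82]{LMM} L.~G. Lewis, J.~P. May, and J.~E. McClure,
\emph{Classifying $G$-spaces and the Segal conjecture},
Current trends in algebraic topology, CMS Conf. Proc. 2 (1982), 165--179.

\bibitem[MM82]{MM} J.~P. May and J.~E. McClure,
\emph{A reduction of the Segal conjecture},
Current trends in algebraic topology, CMS Conf. Proc. 2 (1982), 209--222.

\bibitem[Rag06]{Rag} K.~Ragnarsson,
\emph{Classifying spectra of saturated fusion systems},
Algebr. Geom. Topol. \textbf{6} (2006), 195--252.

\bibitem[RS13]{RS} K.~Ragnarsson and R.~Stancu,
\emph{Saturated fusion systems as idempotents in the double Burnside ring},
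Geom. Topol. \textbf{17} (2013), 839--904.

\bibitem[Ree16]{Reeh} S.~P. Reeh,
\emph{Transfer and characteristic idempotents for saturated fusion systems},
Adv. Math. \textbf{289} (2016), 161--211.

\bibitem[RSS17]{RSS} S.~P. Reeh, T.~M. Schlank, and N.~Stapleton,
\emph{A formula for $p$-completion by way of the Segal conjecture},
arXiv:1704.00271.

\bibitem[RSS21]{RSS2} S.~P. Reeh, T.~M. Schlank, and N.~Stapleton,
\emph{Evaluation maps and transfers for free loop spaces II},
arXiv:2109.13988.

\end{thebibliography}
\end{document}
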